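# Exact identification of high-dimensional switching systems in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper identifies a noisy switching linear system from one trajectory when the modes are hidden and may depend arbitrarily on the past. We prove that a short sequence of semidefinite programs recovers the number of modes and every entry of the mode sequence, without an initial guess or knowledge of the noise laws. For stable systems of dimension $n$ whose matrices are $n^c$ apart in Frobenius norm, the required horizon and running time are polynomial in $n$ and in the inverse frequency of the rarest mode. Quasi-polynomial time suffices at polylogarithmic separation, and a separation of order $\sqrt{\ln T}$ is necessary for a horizon $T$.

## 1 Introduction

A switching system is easy to identify if the active mode is recorded, because each subsystem can then be fitted by least squares. In most applications the mode is hidden, and the data must be partitioned and fitted at the same time [2]. In the worst case this problem is NP-hard [3].

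Local methods are the usual remedy. Wang, Bodard, Schuurmans and Patrinos [1] propose the algorithm EM++ for switching that depends on both the state and the previous mode, and prove that it converges to stationary points of a regularized likelihood. Such points need not be close to the true system, and [1] observes that the global guarantees of tensor methods do not naturally extend to this kind of switching. Local statistical guarantees exist for EM under Markov switching [4]. Identifiability has been established for classes of state-dependent models [5], but does not by itself give an efficient algorithm.

Global methods face a different obstacle. Algebraic methods [6,7] and the moment relaxation of [8] use polynomials whose degree is the number of modes. The convex steps of [9] alternate from an initial guess. The closest result for dynamical systems is due to Block, Simchowitz and Tedrake [10]. They obtain polynomial statistical guarantees for piecewise affine systems at any positive separation, but assume an oracle for the intractable fitting problem.

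Efficient global methods are known under additional independence. Mixtures of dynamical systems can be learned when each trajectory stays in one mode [11,12]. Mixtures of linear regressions can be learned in polynomial time from independent Gaussian regressors that do not influence the mode [13]. Population gradient EM learns linear experts attached to well-separated Gaussian input clusters [14]. Independent samples can also be clustered by their means [15,16] or covariances [17]. In a switching system, however, the mode may select the regressors, whose law depends in turn on the entire hidden past.

This work makes three contributions.

1. We give an algorithm that *recovers the entire mode sequence exactly* under arbitrary causal switching and unknown, mode-dependent noise laws (Theorem 4). No stationarity, mixing or dwell time is required. Every estimator designed for observed modes can then be applied, including to the softmax mechanism of [1] (Corollary 5).
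2. We verify the trajectory conditions for stable affine systems with log-concave noise (Theorem 7). Suppose each mode is active a fraction $\alpha$ of the time, and the state matrices are $n^c$ apart in Frobenius norm. Then $(n/\alpha)^{O(1/c)}$ samples and operations suffice. Randomly perturbed systems have $c=1/2$. To our knowledge, this is the first global guarantee under state-dependent switching that is *polynomial in both the dimension and the number of modes*, for modes of comparable frequency.
3. We show that polylogarithmic separation suffices in quasi-polynomial time, and that no method achieves exact recovery below separation of order $\sqrt{\ln T}$ (Corollary 8 and Proposition 9).

Several ingredients are borrowed. Our program is a moment version of the facility location relaxation [19]. Per-sample parameters and repeated recentering come from Charikar, Steinhardt and Valiant [18]. The use of certified higher moments to reduce separation comes from [15,16]. We add moment certificates for regressors generated by hidden feedback, a comparison that handles all centers in one program, and an exchange argument that protects rare modes.

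**Overview.** Section 2 sets up the problem and Section 3 describes the algorithm. Section 4 proves exact recovery. Section 5 specializes the result to stable systems. Technical proofs are in the appendices.

**Notation.** We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm, and $\preceq$ for the semidefinite order. For polynomials, $f\le_{\rm sos}g$ means that $g-f$ is a sum of squares. Given a filtration $(\mathcal F_t)$, we set $\mathbb E_t=\mathbb E[\,\cdot\mid\mathcal F_t]$ and $\mathcal F_t=\mathcal F_0$ for $t<0$. Sums over $t$ run from $1$ to $T$ unless stated otherwise. The letter $C$ denotes an absolute constant that may change between occurrences.

## 2 Problem statement

Consider a system with $d\ge2$ modes,

$$
y_{t+1}=A_{\xi_t}y_t+B_{\xi_t}u_t+w_{t+1}=L_{\xi_t}z_t+w_{t+1},\qquad t\ge0, \tag{1}
$$

where $y_t\in\mathbb R^n$, $z_t=(y_t,u_t)\in\mathbb R^p$ and $L_j=[A_j\ B_j]$. The variables $z_t$, $w_t$ and $\xi_t\in\{1,\dots,d\}$ are $\mathcal F_t$-measurable, and $u_t$ is $\mathcal F_{t-1}$-measurable. Nothing else is assumed about the switching mechanism.

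We observe $(z_t,y_{t+1})_{t=1}^T$ and seek the partition of $\{1,\dots,T\}$ into the sets $S_j=\{t:\xi_t=j\}$.

**Assumption 1 (System).** There are $\rho,\sigma\ge1$ and $s>0$ such that:

(a) $\|L_j\|\le\rho$ for all $j$;

(b) $\|A_i-A_j\|_F\ge s$ for all $i\ne j$;

(c) given $\mathcal F_{t-1}$, the noise $w_t$ has mean zero and covariance at least $I$, and satisfies the Poincaré inequality $\operatorname{Var}\varphi(w_t)\le\sigma^2\mathbb E\|\nabla\varphi(w_t)\|^2$ for locally Lipschitz $\varphi$.

The covariance bound fixes the unit of measurement. We use the standard consequence [20] that, for $1$-Lipschitz $F$,

$$
\mathbb P\big(|F(w_t)-\mathbb E_{t-1}F(w_t)|\ge\sigma x\mid\mathcal F_{t-1}\big)\le6e^{-x}. \tag{2}
$$

### 2.1 Models covered

System (1) includes Markov jump systems, piecewise affine systems with arbitrary regions, softmax switching as in [1], and switching chosen by an adversary who sees the past. The vector $u_t$ may contain a constant, exogenous inputs and nonlinear features of older outputs.

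The noise law may vary with time, mode and state. A log-concave law with covariance at most $\nu^2I$ satisfies the Poincaré inequality with $\sigma^2\le C\nu^2\ln(2n)$ [21]. Thus Gaussian, Laplace, logistic and centered Gumbel noise are covered. The Student's t and categorical subsystems of [1] are not.

### 2.2 Regular trajectories

Fix an integer $r\ge1$, a confidence parameter $\delta\in(0,1)$, and numbers

$$
Z\ge\max\{10,p,\rho,\sigma\},\qquad P\ge\max\{Z,d\},\qquad K\ge1.
$$

Let $m_t=z_t-(w_t,0)$ be the $\mathcal F_{t-1}$-measurable part of the regressor.

**Definition (Regularity).** A trajectory is *regular* if:

(R1) $\|z_t\|\le Z$ for $0\le t\le T+1$;

(R2) $V_j:=\sum_{t\in S_j}z_tz_t^\top\succeq(T/P)I$ for all $j$;

(R3) there is a decomposition $m_t=(a_t,0)+b_t$ with $\|b_t\|\le K^2$ and

$$
\sum_t\|Ma_t\|^{2r}\le_{\rm sos}TK^{2r}\|M\|_F^{2r}
$$

as polynomials in the $n\times n$ matrix $M$.

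Conditions (R1) and (R2) are boundedness and persistent excitation. Condition (R3) holds with $a_t=0$ whenever $\|m_t\|\le K^2$. Hence, for bounded $\rho$, any regressors of norm $O(\sqrt n)$ admit $K=O(n^{1/4})$, even if some subsystems are unstable. Section 5 obtains a polylogarithmic $K$ for stable systems.

**Assumption 2 (Separation and horizon).** For a sufficiently large absolute constant $C_*$,

$$
s\ge C_*\rho^2\sigma^2\big(r^2KP^{12/r}+\ln(T/\delta)\big),\qquad T\ge(Z^rP)^{C_*}\ln(2/\delta).
$$

## 3 The identification method

Let $X=[A\ B]$ be an $n\times p$ matrix of indeterminates, and let $R_t(X)=\|y_{t+1}-Xz_t\|^2$. We regard each subsystem as a facility that can be opened at a fixed price. Each sample pays its residual at one open facility.

To relax this problem, fix a *center* $c\in\mathbb R^{n\times n}$ and a radius $D$. Let $\mathcal K(c,D)$ be the convex cone generated by

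$$
q^2,\qquad \tilde q^2\big(D^2-\|A-c\|_F^2\big),\qquad \rho^2\|v\|^2-\|Xv\|^2,\qquad \rho^2\|v'\|^2-\|X^\top v'\|^2 .
$$

Here $q$ is a polynomial of degree at most $2r$. The polynomial $\tilde q$ and the polynomial vectors $v,v'$ have degree at most $2r-1$. We write $f\le_{c,D}g$ if $g-f\in\mathcal K(c,D)$. Evaluation at $L_j$ is nonnegative on this cone whenever $\|A_j-c\|_F\le D$.

Set $\varepsilon=P^{-11}$ and $\lambda=\varepsilon TD^2$. For a finite set $\mathcal W$ of centers, consider

$$
\begin{aligned}
\text{minimize}\quad&\sum_t\sum_{c\in\mathcal W}\mu_{t,c}(R_t)+\lambda\sum_{c\in\mathcal W}\mu_c(1)\\
\text{subject to}\quad&\mu_{t,c}\ge0\ \text{ and }\ \mu_c-\mu_{t,c}\ge0\ \text{ on }\mathcal K(c,D)\quad\text{for all }t,c,\\
&\textstyle\sum_c\mu_{t,c}(1)=1\quad\text{for all }t .
\end{aligned} \tag{3}
$$

The variables are linear functionals on polynomials of degree at most $4r$. The $\mu_c$ describe the open facilities, and the $\mu_{t,c}$ describe the choice of sample $t$. Each family of generators gives one linear matrix inequality, so (3) is a semidefinite program.

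**Algorithm 1.** The inputs are the data and $\rho,s,r,P$.

1. Set $\mathcal W=\{0\}$. Let $k_0\ge0$ be the least integer with $2^{k_0}s/8\ge\rho\sqrt n$.
2. For $k=k_0,\dots,0$, set $D=2^ks/8$ and find a feasible point of (3) with cost within $\lambda$ of the optimum. Set $W_t=\sum_c\mu_{t,c}(A)$ entrywise, and replace $\mathcal W$ by $\{W_1,\dots,W_T\}$.
3. Call $t$ *dense* if $\|W_t-W_{t'}\|_F\le s/8$ for more than $T/P^9$ indices $t'$. Join two dense indices if their matrices are within $s/2$. Let $\tilde S_1,\tilde S_2,\dots$ be the connected components.
4. Compute $\tilde L_j\in\arg\min_X\sum_{t\in\tilde S_j}R_t(X)$. Return $\hat\xi_t\in\arg\min_jR_t(\tilde L_j)$ for every $t$.

**Remark (Complexity).** There are $O(\ln Z)$ programs, each of size $T^2Z^{O(r)}$. Every center has operator norm at most $\rho$. Hence the set $\{\|X\|<\rho,\ \|A-c\|_F<D\}$ contains a ball of radius $Z^{-O(1)}$, and multiples of the uniform measures on these balls give a strictly feasible point. On a sublevel set, the price bounds the masses and the constraint on $\|X\|$ bounds all moments. The ellipsoid method [24] therefore applies. Under (R1) and Assumption 2, Algorithm 1 takes $T^{O(1)}$ arithmetic operations.

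## 4 Recovery analysis

Assumptions 1 and 2 hold throughout this section.

### 4.1 A uniform moment bound

For a fixed mode $j$, write $\Delta=X-L_j$ and $\Delta_A=A-A_j$. For every $t$, whether or not $\xi_t=j$, define

$$
g_{t,j}(X)=\|\Delta z_t\|^2-\mathbb E_{t-1}\|\Delta z_t\|^2-2\langle\Delta z_t,w_{t+1}\rangle .
$$

Since $\mathbb E_{t-1}\|\Delta z_t\|^2=\|\Delta m_t\|^2+\mathbb E_{t-1}\|\Delta_Aw_t\|^2$, Assumption 1(c) gives

$$
\|A-A_j\|_F^2+g_{t,j}\le_{\rm sos}R_t-R_t(L_j)\qquad\text{for }t\in S_j. \tag{4}
$$

The next lemma bounds the fluctuation $g_{t,j}$ over *all* times. It therefore also controls any subset of times that the switching mechanism selects.

**Lemma 1 (Moment certificate).** Let $\Lambda=100r^2\rho^2\sigma^2K$ and $D_{cj}^2=2D^2+2\|c-A_j\|_F^2$. Outside an event of probability $\delta/3$, every regular trajectory satisfies

$$
\sum_tg_{t,j}^{2r}\le_{c,D}T(\Lambda D_{cj})^{2r}
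$$

simultaneously for all $j$, all centers $c$ and all $D\ge K$.

*Proof.* See Appendix B.1. ∎

### 4.2 Contraction of the radius

**Proposition 2 (Contraction).** Suppose the conclusion of Lemma 1 holds. Let $D\ge s/8$, and suppose every $A_j$ is within Frobenius distance $D$ of a center in $\mathcal W$. Then any feasible point of (3) with cost within $\lambda$ of the optimum satisfies

$$
\|W_t-A_{\xi_t}\|_F\le D/2
$$

for all but at most $T/P^9$ indices $t$.

*Proof.* Define the total mass, the excess cost and the squared error by

$$
\mathfrak m=\sum_c\mu_c(1),\qquad e_t=\sum_c\mu_{t,c}(R_t)-R_t(L_{\xi_t}),\qquad Q_t=\sum_c\mu_{t,c}\big(\|A-A_{\xi_t}\|_F^2\big).
$$

The functional $\sum_c\mu_{t,c}$ has mass one and is nonnegative on squares. Hence $\|W_t-A_{\xi_t}\|_F^2\le Q_t$.

*Step 1: a lower bound on the excess.* Let $\eta=1/56$ and $\theta_{cj}=\eta D_{cj}^2$. A nonnegative univariate polynomial is a sum of squares, so

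$$
-g_{t,j}\le_{\rm sos}\theta_{cj}+\theta_{cj}^{1-2r}g_{t,j}^{2r}.
$$

Also, $\|c-A_j\|_F^2\le_{\rm sos}2\|A-A_j\|_F^2+2\|A-c\|_F^2$, which gives

$$
D_{cj}^2\le_{c,D}4\|A-A_j\|_F^2+6D^2.
$$

Thus a distant center has a large threshold $\theta_{cj}$, but using that center incurs a proportionally large error. Apply $\mu_{t,c}$ to these inequalities and to (4), with $j=\xi_t$, and sum over $c$. Since $\mu_{t,c}\le\mu_c$ on squares,

$$
e_t\ge(1-4\eta)Q_t-6\eta D^2-\beta_t,\qquad \beta_t:=\sum_c\theta_{c\xi_t}^{1-2r}\mu_c\big(g_{t,\xi_t}^{2r}\big)\ge0. \tag{5}
$$

Assumption 2 gives $D\ge56\Lambda P^{12/r}\ge K$. Bound the term for $j=\xi_t$ by the sum over all $j$, and use Lemma 1 and $D_{cj}^{2-2r}\le D^{2-2r}$. This yields

$$
\sum_t\beta_t\le dTD^2\Big(\frac{\Lambda}{\eta D}\Big)^{2r}\mathfrak m\le\varepsilon^2TD^2\mathfrak m. \tag{6}
$$

*Step 2: a bound on the mass.* Choose a center $c(j)$ within distance $D$ of $A_j$. Opening the evaluation functional at $L_j$ under center $c(j)$, and assigning $S_j$ to it, is feasible. Near-optimality implies

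$$
\sum_te_t+\lambda\mathfrak m\le\lambda(d+1).
$$

Substitute (5) and (6), and divide by $TD^2$. We get $\varepsilon\mathfrak m\le\varepsilon(d+1)+6\eta+\varepsilon^2\mathfrak m$, so $\varepsilon\mathfrak m\le1$. By (6),

$$
\sum_t\beta_t\le\lambda. \tag{7}
$$

*Step 3: an exchange argument.* Starting from the computed point, add evaluation at $L_j$ to $\mu_{c(j)}$ for each $j$. Move every sample with $e_t>0$ to its true subsystem, and leave the others unchanged. The new point is feasible, and its cost differs by $\lambda d-\sum_t\max\{e_t,0\}$. Therefore

$$
\sum_t\max\{e_t,0\}\le\lambda(d+1). \tag{8}
$$

If $Q_t>D^2/4$, then (5) gives $e_t+\beta_t>(1/4-7\eta)D^2=D^2/8$. By (7) and (8), this occurs at most $8(d+2)\varepsilon T\le T/P^9$ times. ∎

Step 3 bounds the positive excess separately. It prevents the relaxation from overfitting a frequent mode and spending the gain on discarding a rare one.

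### 4.3 Exact recovery

**Lemma 3 (Noise and margin).** Outside an event of probability $2\delta/3$, every trajectory satisfying (R1) has the following properties:

(a) for all $j$, $\big\|\sum_{t\in S_j}w_{t+1}z_t^\top\big\|\le C\sigma Z^2\sqrt{T\ln(P/\delta)}\le T/P^6$;

(b) $R_t(L_i)-R_t(L_{\xi_t})\ge s^2/8$ for all $t$ and $i\ne\xi_t$.

*Proof.* See Appendix B.2. ∎

**Theorem 4 (Exact recovery).** Let Assumptions 1 and 2 hold. Outside an event of probability $\delta$, if the trajectory is regular, then Algorithm 1 finds exactly $d$ modes and, after relabelling them,

$$
\hat\xi_t=\xi_t\qquad\text{for every }t=1,\dots,T.
$$

*Proof.* Work outside the exceptional events of Lemmas 1 and 3, and put $N=T/P^9$. Conditions (R1) and (R2) give $|S_j|\ge T/P^3>2N$.

Initially every $A_j$ is within $\rho\sqrt n\le D$ of the center $0$. If the centers cover all $A_j$ at radius $D$, Proposition 2 and $|S_j|>N$ show that the new centers cover them at radius $D/2$. By induction, the proposition applies in every round. The centers may depend on the data because Lemma 1 is uniform in $c$. After the last round, all but at most $N$ indices satisfy $\|W_t-A_{\xi_t}\|_F\le s/16$. Call these indices *good*.

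A good index is dense, since its mode has more than $N$ good indices. A dense index has a good neighbor, so its matrix is within $3s/16$ of some $A_j$. Two such matrices near the same $A_j$ are at most $3s/8$ apart, and two near different modes are at least $5s/8$ apart. Step 3 of the algorithm therefore finds $d$ components. After relabelling, $\tilde S_j$ and $S_j$ agree on all good indices, so they differ in at most $N$ indices.

It follows that

$$
\sum_{t\in\tilde S_j}z_tz_t^\top\succeq\Big(\frac TP-NP^2\Big)I\succeq\frac T{2P}I .
$$

Every residual $y_{t+1}-L_jz_t$ has norm at most $2P^2$. With Lemma 3(a), this gives

$$
\Big\|\sum_{t\in\tilde S_j}(y_{t+1}-L_jz_t)z_t^\top\Big\|\le\frac T{P^6}+2P^3N=\frac{3T}{P^6}.
$$

The normal equations now yield $\|\tilde L_j-L_j\|\le6P^{-5}\le P^{-4}$. Consequently $|R_t(\tilde L_j)-R_t(L_j)|\le4/P+P^{-6}<1$ for all $t$ and $j$. Since $s^2/8>2$, Lemma 3(b) shows that every final assignment is correct. ∎

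### 4.4 Parameter estimates

On the event of exact recovery, any estimator computed from $\hat\xi$ equals the estimator computed from the true modes. For example, the surrogate of [1] can be formed with its posterior concentrated on $\hat\xi$. We record two explicit consequences.

**Corollary 5 (Subsystems and switching mechanism).** Outside an event of probability $2\delta$, the following hold on regular trajectories, after relabelling.

(a) The least squares estimate $\hat L_j$ on $\{t:\hat\xi_t=j\}$ satisfies

$$
\|\hat L_j-L_j\|\le C\sigma Z^2P\sqrt{\ln(P/\delta)/T}.
$$

(b) Let $\pi_t(\Theta)=\operatorname{softmax}(\Theta_{\xi_{t-1}}^\top z_t)$ for $\Theta\in(\mathbb R^{p\times d})^d$. Suppose $\xi_t$ has law $\pi_t(\Theta^\star)$ given $\mathcal F_{t-1}$ and $w_t$, where $\|\Theta^\star\|_F\le U$. Let $\hat\Theta$ maximize the concave log-likelihood of the recovered transitions over $\|\Theta\|_F\le U$. Then the squared Hellinger distances $h_t(\Theta)=1-\sum_j\sqrt{\pi_{t,j}(\Theta)\pi_{t,j}(\Theta^\star)}$ satisfy

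$$
\sum_{t=2}^Th_t(\hat\Theta)\le d^2p\ln(1+2UZT)+\ln(1/\delta)+3 .
$$

*Proof.* Part (a) follows from Theorem 4, (R2) and Lemma 3(a).

For (b) we use the standard likelihood argument [25]. For fixed $\Theta$, each factor of

$$
\prod_{t=2}^Te^{h_t(\Theta)}\sqrt{\pi_{t,\xi_t}(\Theta)/\pi_{t,\xi_t}(\Theta^\star)}
$$

has conditional mean $e^{h_t}(1-h_t)\le1$. Take a $1/(ZT)$-net $\mathcal N$ of the ball with $|\mathcal N|\le(1+2UZT)^{d^2p}$. With probability at least $1-\delta$, the product is at most $|\mathcal N|/\delta$ throughout the net. Moving $\hat\Theta$ to its nearest net point changes each log-probability and each $h_t$ by at most $2/T$. The likelihood of $\hat\Theta$ is at least that of $\Theta^\star$, so taking logarithms proves the bound. ∎

## 5 Stable systems under arbitrary switching

For stable systems, regularity follows as soon as every mode is visited often enough.

**Assumption 3 (Stable affine system).** We have $u_t=1$ and $\|y_0\|\le1$. There are $\Gamma\ge1$ and $\gamma\in(0,1)$ such that $\|A_{j_k}\cdots A_{j_1}\|\le\Gamma\gamma^k$ for all mode sequences. Given $\mathcal F_{t-1}$, the law of $w_t$ is log-concave with covariance at most $\nu^2I$.

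In this section and Appendix B.3, the constant $C_0$ and the implicit constants may depend on $\rho,\nu,\Gamma,\gamma$. We take $\sigma^2=O(\ln(2n))$, as in Section 2.1. For $\alpha\in(0,1/d]$, set $Z=2n$ and $P=(n/\alpha)^4$, and consider the conditions

$$
s\ge C_0\,(n/\alpha)^{48/r}\ln^5(T/\delta),\qquad T\ge(n^r/\alpha)^C\ln(2/\delta), \tag{9}
$$

with $C_0$ and $C$ sufficiently large. Since $s\le2\rho\sqrt n$, they force $n$ to be large and $\ln^5(T/\delta)\le\sqrt n$.

**Proposition 6 (Regularity).** Under Assumptions 1 and 3 and (9), there is $K=O(\sigma(r+\ln d))$ with the following property. Outside an event of probability $\delta/2$, every trajectory with $\min_j|S_j|\ge\alpha T$ is regular.

*Proof.* See Appendix B.3. ∎

**Theorem 7 (Arbitrary switching).** Let Assumptions 1 and 3 and (9) hold. For every causal switching mechanism, outside an event of probability $\delta$, Algorithm 1 recovers $d$ and the entire mode sequence whenever each mode is active at least $\alpha T$ times. It does so in $T^{O(1)}$ operations.

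*Proof.* Put $\ell=\ln(T/\delta)$. The horizon condition gives $r,\ln n,\ln d\le\ell$. Hence $\rho^2\sigma^2r^2K=O(\ell^{9/2})$ and $\rho^2\sigma^2\ell=O(\ell^2)$. Thus (9) implies Assumption 2 with $\delta/2$ in place of $\delta$. Combine Proposition 6 with Theorem 4. ∎

**Corollary 8 (Polynomial and quasi-polynomial regimes).** Under Assumptions 1 and 3, the conclusion of Theorem 7 holds for a suitable $r$ in each of the following cases.

(a) For a fixed $c\in(0,1/2]$ and sufficiently large $n$,

$$
s=\Omega(n^c),\qquad T\ge(n/\alpha)^{C/c}\ln(2/\delta),\qquad\ln(T/\delta)\le n^{c/11}.
$$

(b) $s\ge C_0\ln^5(T/\delta)$ and $T\ge n^{C\ln(n/\alpha)}\ln(2/\delta)$.

*Proof.* For (a), take $r=\lceil96\ln(n/\alpha)/(c\ln n)\rceil$. Then $(n/\alpha)^{48/r}\le n^{c/2}$ and $n^r\le n(n/\alpha)^{96/c}$. For (b), take $r=\lceil\ln(n/\alpha)\rceil$ and enlarge the constants. ∎

Case (a) allows as many as $\exp(n^{\Omega(1)})$ modes, with an exponent that does not depend on their number.

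**Example (Randomly perturbed systems).** Let $A_j=\bar A_j+\tau G_j/\sqrt n$, where $\tau>0$ is fixed and the $G_j$ have independent standard Gaussian entries. The $\bar A_j$ are arbitrary and may coincide. Anderson's inequality and the chi-squared lower tail give $s\ge\tau\sqrt n$ with probability at least $1-d^2e^{-n^2/16}$. If $\|\bar A_j\|\le1-4\tau$, then all $\|A_j\|\le1-\tau$ with probability at least $1-de^{-n/2}$. Corollary 8(a) then applies with $c=1/2$.

The separation in Corollary 8(b) is optimal up to the power of the logarithm.

**Proposition 9 (Necessity of separation).** Let $\Pi$ be an orthogonal projection of rank $k\ge1$. Take $A_1=0$ and $A_2=\Pi/2$, so that $s^2=k/4$. Let $B_j=0$ and $y_0=0$, with standard Gaussian noise and independent uniform modes. If $T\ge12e^{60s^2}$, then no estimator recovers the mode partition with probability greater than $1/3$, even if it knows the system.

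*Proof.* The recursion gives $\mathbb E\|\Pi y_t\|^2\le4k/3$. Call $t$ *ambiguous* if $\|\Pi y_t\|^2$ and $\|\Pi y_{t+1}\|^2$ are both at most $24k$. Each $t$ fails to be ambiguous with probability at most $1/9$. Hence at least $T/2$ indices are ambiguous with probability at least $7/9$.

Given the outputs, the modes are independent. At an ambiguous index, the log-odds $\langle y_{t+1},\Pi y_t\rangle/2-\|\Pi y_t\|^2/8$ have modulus at most $15k=60s^2$. Each mode then has posterior probability at least $e^{-60s^2}/2$. Allowing for the two labellings, the success probability is at most $2/9+2\exp(-Te^{-60s^2}/4)<1/3$. ∎

## 6 Conclusion

For high-dimensional systems with separated subsystems, identification with hidden modes reduces in polynomial time to identification with observed modes. This holds for arbitrary causal switching and a growing number of modes.

The result is a complexity guarantee. Its constants and exponents are large, and we do not claim that program (3) is practical or that EM++ succeeds from a random start. The separation condition requires high dimension, and the continuous state must be observed. Removing these restrictions, and reaching polynomial time at polylogarithmic separation, are left open.

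## A Auxiliary lemmas

**Lemma A.1 (Polynomial inequalities).** Let $a,b$ be sums of squares.

(a) If a homogeneous polynomial $\varphi$ is nonnegative on $[0,\infty)^2$, then $\varphi(a,b)$ is a sum of squares.

(b) If $a\le_{\rm sos}b$, then $a^r\le_{\rm sos}b^r$. The same holds for $\le_{c,D}$ if $a$, $b$ and the generators in the certificate have degree at most four.

(c) For polynomial vectors $v_i$ and probability weights $\pi_i$, we have $\|\sum_i\pi_iv_i\|^{2r}\le_{\rm sos}\sum_i\pi_i\|v_i\|^{2r}$.

*Proof.* A univariate polynomial that is nonnegative on $[0,\infty)$ has the form $q_0(x)+xq_1(x)$, where $q_0,q_1$ are sums of squares. Homogenizing proves (a). For (b), use $b^r-a^r=(b-a)\sum_{k<r}a^kb^{r-1-k}$. The last factor is a sum of squares, of degree at most $4r-4$ in the constrained case. For two vectors, (c) follows from the case $r=1$ by (b) and (a). Induction gives the general case. ∎

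Both polynomial orders are preserved by expectations, since their cones are convex and finite-dimensional.

The next lemma is a vector-valued variant of the Poincaré certificates of Kothari and Steinhardt [16].

**Lemma A.2 (Certified moments).** Let $w$ satisfy the Poincaré inequality with constant $\sigma^2$. Let $f(X,w)$ be a polynomial vector with $\mathbb Ef=0$, and let $J$ be its Jacobian in $w$. Then

$$
\mathbb E\|f\|^{2r}\le_{\rm sos}(2r^2\sigma^2)^r\,\mathbb E\|J\|_F^{2r}.
$$

*Proof.* The Poincaré inequality says that a quadratic form in the coefficients of a polynomial in $w$ is positive semidefinite. Substituting polynomials in $X$ for these coefficients gives

$$
\mathbb E\|\varphi\|^2\le_{\rm sos}\|\mathbb E\varphi\|^2+\sigma^2\mathbb E\|\nabla_w\varphi\|_F^2
$$

for every polynomial vector $\varphi(X,w)$.

Put $a=\|f\|^2$ and $b=\|J\|_F^2$. Taking $\varphi=f$ gives $\mathbb Ea\le_{\rm sos}\sigma^2\mathbb Eb$. Now take $\varphi=f^{\otimes r}$. The product rule gives $\|\nabla_w\varphi\|_F^2\le_{\rm sos}r^2a^{r-1}b$, and Lagrange's identity gives $\|\mathbb E\varphi\|^2\le_{\rm sos}\mathbb Ea\cdot\mathbb Ea^{r-1}$. With $b'$ an independent copy of $b$,

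$$
\mathbb Ea^r\le_{\rm sos}\sigma^2\mathbb E[a^{r-1}b']+r^2\sigma^2\mathbb E[a^{r-1}b].
$$

Let $\kappa=(r^2+1)\sigma^2$. By Lemma A.1(a), $\kappa a^{r-1}b\le_{\rm sos}(1-1/r)a^r+(\kappa b)^r/r$, and likewise for $b'$. Substituting and rearranging yields $\mathbb Ea^r\le_{\rm sos}\kappa^r\mathbb Eb^r$. ∎

**Lemma A.3 (Adapted matrices).** Let $Y_1,\dots,Y_T$ be positive semidefinite $k\times k$ matrices adapted to a filtration $(\mathcal G_t)_{t\in\mathbb Z}$. Fix an integer $h\ge1$ and $R>0$. Outside an event of probability $\delta$, the bound $\max_t\|Y_t\|\le R$ implies

$$
\sum_tY_t\preceq2\sum_t\mathbb E[Y_t\mid\mathcal G_{t-h}]+hR\ln(hk/\delta)I .
$$

*Proof.* We follow Tropp [22]. Put $Y_t'=R^{-1}Y_t\mathbf 1\{\|Y_t\|\le R\}$. Since $e^{Y_t'}\preceq I+2Y_t'$, we have $\ln\mathbb E[e^{Y_t'}\mid\mathcal G_{t-h}]\preceq2\mathbb E[Y_t'\mid\mathcal G_{t-h}]$.

Lieb's theorem states that $Q\mapsto\operatorname{tr}\exp(H+\ln Q)$ is concave for symmetric $H$. Hence, along each residue class modulo $h$, the process

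$$
\operatorname{tr}\exp\sum\big(Y_t'-2\mathbb E[Y_t'\mid\mathcal G_{t-h}]\big)
$$

is a supermartingale starting at $k$. By Markov's inequality, its final exponent is at most $\ln(hk/\delta)I$ with probability at least $1-\delta/h$. Sum over the classes and use $RY_t'\preceq Y_t$. ∎

## B Deferred proofs

### B.1 Proof of Lemma 1

The definition of $\mathcal K(c,D)$ and $\|L_j\|\le\rho$ give

$$
\|\Delta_A\|_F^2\le_{c,D}D_{cj}^2,\qquad\|\Delta v\|^2\le_{c,D}4\rho^2\|v\|^2,\qquad\|\Delta^\top v'\|^2\le_{c,D}4\rho^2\|v'\|^2 \tag{10}
$$

for vectors $v,v'$ of degree at most one. By Lemma A.1(b), these inequalities may be raised to the power $r$.

*Passing to conditional expectations.* Write $g_{t,j}=\langle H_j,\Xi_t\rangle$, where

$$
H_j=(\Delta^\top\Delta,\ \Delta),\qquad\Xi_t=\big(z_tz_t^\top-\mathbb E_{t-1}z_tz_t^\top,\ -2w_{t+1}z_t^\top\big)
$$

are viewed as vectors of dimension at most $Z^3$. By (10), $\|H_j\|^2\le_{c,D}20\rho^4n\le Z^7$. Under (R1), we have $\|m_t\|^2\le Z^4+Z^2$, $\mathbb E_{t-1}\|w_t\|^2\le n\sigma^2$ and $\|w_{t+1}\|\le2Z^2$. Thus $\|\Xi_t\|\le Z^5$.

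Apply Lemma A.3 to $Y_t=\Xi_t^{\otimes r}(\Xi_t^{\otimes r})^\top$ with $\mathcal G_t=\mathcal F_{t+1}$, $h=2$, $R=Z^{10r}$ and probability $\delta/3$. The exceptional event does not depend on $j$, $c$ or $D$. Evaluate the resulting matrix inequality on $H_j^{\otimes r}$. Since $2Z^{17r}\ln(6Z^{3r}/\delta)\le T$,

$$
\sum_tg_{t,j}^{2r}\le_{c,D}2\sum_t\mathbb E_{t-1}g_{t,j}^{2r}+T. \tag{11}
$$

*Conditional moments.* Put $\kappa=2r^2\sigma^2$. Lemma A.2, applied given $\mathcal F_t$, yields

$$
\mathbb E_t\langle\Delta z_t,w_{t+1}\rangle^{2r}\le_{\rm sos}\kappa^r\|\Delta z_t\|^{2r}.
$$

The gradient of $f=\|\Delta z_t\|^2-\mathbb E_{t-1}\|\Delta z_t\|^2$ in $w_t$ is $2\Delta_A^\top\Delta z_t$. The same lemma, applied given $\mathcal F_{t-1}$, and (10) yield

$$
\mathbb E_{t-1}f^{2r}\le_{c,D}(16\rho^2\kappa)^r\,\mathbb E_{t-1}\|\Delta z_t\|^{2r}.
$$

Combining the two bounds by Lemma A.1(c) gives

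$$
\mathbb E_{t-1}g_{t,j}^{2r}\le_{c,D}(64\rho^2\kappa)^r\,\mathbb E_{t-1}\|\Delta z_t\|^{2r}. \tag{12}
$$

*The regressors.* By (R3), $\Delta z_t=\Delta_Aw_t+\Delta_Aa_t+\Delta b_t$. Using Lemma A.2, (R3), (10) and $K\le D_{cj}$, we obtain

$$
\begin{aligned}
\mathbb E_{t-1}\|\Delta_Aw_t\|^{2r}&\le_{c,D}\kappa^rD_{cj}^{2r},\\
\textstyle\sum_t\|\Delta_Aa_t\|^{2r}&\le_{c,D}T(KD_{cj})^{2r},\\
\|\Delta b_t\|^{2r}&\le_{c,D}(2\rho KD_{cj})^{2r}.
\end{aligned}
$$

The expectation on the right of (12) integrates only over $w_t$, with $m_t$ fixed, so any decomposition of $m_t$ may be inserted. Lemma A.1(c) gives

$$
\sum_t\mathbb E_{t-1}\|\Delta z_t\|^{2r}\le_{c,D}T(6r\rho\sigma KD_{cj})^{2r}.
$$

The right side of (11) is therefore bounded by $2T(68r^2\rho^2\sigma^2KD_{cj})^{2r}+T\le T(\Lambda D_{cj})^{2r}$. ∎

### B.2 Proof of Lemma 3

Each entry of $\sum_tw_{t+1}z_t^\top\mathbf 1\{\xi_t=j,\ \|z_t\|\le Z\}$ is a sum of martingale differences. By (2), they are conditionally subexponential with scale $\sigma Z$. Apply Bernstein's inequality and take a union bound over at most $P^3$ entries and modes. With probability at least $1-\delta/3$, all entries have modulus at most $C\sigma Z\sqrt{T\ln(P/\delta)}$. Since $\sqrt{np}\le Z$, this and Assumption 2 prove (a).

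For (b), fix $i\ne j$ and put $E=L_i-L_j$. Given $\mathcal F_{t-1}$, the quantity $\|Ez_t\|$ is $2\rho$-Lipschitz in $w_t$. Its second moment is at least $s^2$ and its variance is at most $4\rho^2\sigma^2$. Its mean is thus at least $s-2\rho\sigma$.

Let $x=\ln(36d^2T/\delta)$. By (2), with probability at least $1-\delta/3$,

$$
\|Ez_t\|\ge s-2\rho\sigma(1+x)\ge s/2,\qquad\langle Ez_t,w_{t+1}\rangle\le\sigma x\|Ez_t\|
$$

for all $t$ and all $i\ne j$. Assumption 2 also gives $2\sigma x\le s/4$. Taking $j=\xi_t$,

$$
R_t(L_i)-R_t(L_j)\ge\|Ez_t\|\big(\|Ez_t\|-2\sigma x\big)\ge s^2/8. \qquad∎
$$

### B.3 Proof of Proposition 6

Each of the three steps discards an event of probability at most $\delta/6$.

*Condition (R1).* By (2) and (9), $\|w_t\|=O(\sqrt n)$ for all $t\le T+1$. Put $\Phi_{t,k}=A_{\xi_{t-1}}\cdots A_{\xi_{t-k}}$, with $\Phi_{t,0}=I$. Then

$$
y_t=\sum_{k=0}^{t-1}\Phi_{t,k}w_{t-k}+q_t,\qquad\|q_t\|\le\Gamma+\frac{\Gamma\rho}{1-\gamma}.
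$$

Hence $\|z_t\|=O(\sqrt n)\le Z$.

*Condition (R2).* This is a small-ball argument in the spirit of [10]. Put $\tau=\alpha/(32Z)$. For a unit vector $v=(v_1,v_2)\in\mathbb R^n\times\mathbb R$, let

$$
I_t(v)=\mathbf 1\{|v^\top z_t|\le\tau,\ \|z_t\|\le Z\}.
$$

If $\|v_1\|\le1/(4Z)$, then $I_t(v)=0$ because $u_t=1$. Otherwise $\mathbb E_{t-1}I_t(v)\le8Z\tau=\alpha/4$, because a univariate log-concave density of variance one is bounded by one [23].

By Azuma's inequality, $\sum_tI_t(v)\le\alpha T/2$ except with probability $e^{-\alpha^2T/8}$. Condition (9) permits a union bound over a $\tau/(2Z)$-net of the sphere with at most $(6Z/\tau)^{n+1}$ points. Suppose $|S_j|\ge\alpha T$. Then every unit $v$ satisfies $|v^\top z_t|\ge\tau/2$ at no fewer than $\alpha T/2$ times in $S_j$. Thus $V_j\succeq(\alpha\tau^2T/8)I\succeq(T/P)I$.

*Condition (R3).* Choose $h=O(\ln n)$ with $n\Gamma\gamma^h/(1-\gamma)\le1$, and define

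$$
a_t=\sum_{1\le k<\min\{h,t\}}\Phi_{t,k}w_{t-k},\qquad b_t=m_t-(a_t,0).
$$

On the event of the first step, $\|a_t\|\le Z$ and $\|b_t\|=O(1)$.

Apply Lemma A.3 to $a_t^{\otimes r}(a_t^{\otimes r})^\top$ with $\mathcal G_t=\mathcal F_t$ and lag $h$. The map $Y\mapsto\operatorname{tr}\big(M^{\otimes r}Y(M^{\otimes r})^\top\big)$ sends positive semidefinite matrices to sums of squares. With (9), this gives

$$
\sum_t\|Ma_t\|^{2r}\le_{\rm sos}2\sum_t\mathbb E_{t-h}\|Ma_t\|^{2r}+T\|M\|_F^{2r}. \tag{13}
$$

We bound the conditional expectations by duality. Fix a linear functional $\mu$ on forms of degree $2r$ in $M$ that is nonnegative on squares and has $\mu(\|M\|_F^{2r})=1$. Define

$$
F(x)=\mu\big(\|Mx\|^{2r}\big)^{1/(2r)}.
$$

By Lemma A.1(c), $F^{2r}$ is convex. Since $F$ is absolutely homogeneous, it is a seminorm. Moreover, $F(x)\le\|x\|$ by Lemma A.1(b).

For a fixed matrix $\Phi$, apply Lemma A.2 to $M\Phi w_{t-k}$. It shows that $F(\Phi w_{t-k})$ has conditional mean at most $2r\sigma\|\Phi\|$. By (2), it exceeds $\sigma\|\Phi\|(2r+x)$ with conditional probability at most $6e^{-x}$.

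The matrix $\Phi_{t,k}$ may depend on $w_{t-k}$, but it takes at most $d^k$ values, each of norm at most $\Gamma\gamma^k$. A union bound over these values and integration of the tail give

$$
\big(\mathbb E_{t-h}F(\Phi_{t,k}w_{t-k})^{2r}\big)^{1/(2r)}\le C\sigma\Gamma\gamma^k(r+k\ln d).
$$

By Minkowski's inequality, $\mathbb E_{t-h}F(a_t)^{2r}\le K_1^{2r}$ with $K_1=O(\sigma(r+\ln d))$. Almost surely this holds for a countable dense set of $\mu$, and hence for all $\mu$.

The cone of sums of squares is closed and contains $\|M\|_F^{2r}$ in its interior. Duality therefore gives $\mathbb E_{t-h}\|Ma_t\|^{2r}\le_{\rm sos}K_1^{2r}\|M\|_F^{2r}$. Substituting into (13) proves (R3) with $K=O(\sigma(r+\ln d))$. ∎
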